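\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\ERG}{\mathrm{ERG}}
\newcommand{\SOT}{\mathrm{SOT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bPi}{\boldsymbol\Pi}
\newcommand{\bSigma}{\boldsymbol\Sigma}

\title[A Borel class of ergodic operators]{A Borel class of ergodic operators and\\ an ergodic operator with no weakly mixing measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A bounded linear operator is called ergodic if it preserves an ergodic probability measure of full support. Since this definition quantifies over measures, one expects the class of such operators to be complete analytic. We show that this is so on $\ell_1$, but that on Hilbert space the class is Borel, and we determine its exact level. This answers a question of Grivaux, Matheron and Menet. The proof rests on a criterion for ergodicity which is valid on every separable Banach space. The criterion also yields an ergodic operator on Hilbert space all of whose invariant measures have discrete spectrum, so that an ergodic operator need not have a weakly mixing measure of full support.
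\end{abstract}

\maketitle

\section{Two problems about ergodic operators}

\subsection{A false analytic class of operators}

Let $X$ be a separable Banach space, real or complex, and let $T$ be a bounded linear operator on $X$. By a \emph{measure} we always mean a Borel probability measure. A measure $\mu$ on $X$ is \emph{invariant} if $\mu(T^{-1}A)=\mu(A)$ for all Borel sets $A$, and \emph{ergodic} if in addition $\mu(A)\in\{0,1\}$ whenever $T^{-1}A=A$. It \emph{charges} $A$ if $\mu(A)>0$, and it has \emph{full support} if it charges every non-empty open set. The operator $T$ is \emph{ergodic} if it has an ergodic measure of full support. By Birkhoff's theorem, an ergodic operator is \emph{frequently hypercyclic}: one of its orbits visits every non-empty open set along a set of times of positive lower density~\cite{BG}. The converse fails, even on Hilbert space~\cite{GM,GMM}.

Classes of operators can be compared by their descriptive complexity. For $M>1$, let $\LL_M(X)$ be the set of operators of norm at most $M$, and let $\ERG_M(X)$ consist of the ergodic ones. The set $\LL_M(X)$ is a Polish space in the strong operator topology $\SOT$. For the separable infinite-dimensional Hilbert space $H$, the set $\LL_M(H)$ is also Polish in the topology $\SOT^*$ of strong convergence of both $T$ and $T^*$. We use the notation of~\cite{Kechris} for the Borel hierarchy; thus $\bPi^0_3$ means $F_{\sigma\delta}$. A set in a class is \emph{complete} for that class if every subset of the Cantor space which lies in the class is a continuous preimage of it. A complete analytic set is not Borel.

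Invariance, full support and, by the mean ergodic theorem, ergodicity of a measure can all be tested on countably many bounded continuous functions. Hence the pairs $(T,\mu)$ in which $\mu$ witnesses the ergodicity of $T$ form a Borel set, and projection gives the following bound.

\begin{fact}\label{fact:analytic}
The set $\ERG_M(X)$ is analytic in $(\LL_M(X),\SOT)$.
\end{fact}

Grivaux, Matheron and Menet~\cite{GMM} proved that the chaotic operators and the topologically mixing operators form $\bPi^0_3$-complete subsets of $(\LL_M(H),\SOT^*)$. They asked for the complexity of the operators with a non-trivial invariant measure, and of the ergodic operators. The first half of this question is treated by Zhao~\cite{Zhao}, who also shows that chaos and topological mixing are $\bPi^0_4$-complete for $\SOT$. As for the second half, to our knowledge it was not known whether $\ERG_M(H)$ is Borel. We will show that
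\begin{itemize}
\item $\ERG_M(H)$ is $\bPi^0_3$-complete for $\SOT^*$,
\item $\ERG_M(H)$ is $\bPi^0_4$-complete for $\SOT$, and
\item $\ERG_M(\ell_1)$ is complete analytic for $\SOT$.
\end{itemize}

The method comes from universal algebra. Goldstern, Pinsker and Shelah~\cite{GPS} proved that the operations on $\NN$ which preserve the sets of density zero form a Borel set, although the definition quantifies over all subsets of $\NN$. Their idea is to trade one infinite witness, a sparse set with a dense image, for finite witnesses of increasing sparsity. When the sparsities are summable, the finite witnesses can be glued together again. We do the same with orbits. Our sparse objects are orbits which are close to $0$ most of the time, what has to be dense is their set of visits to a given ball, and gluing means adding.

\subsection{Ergodicity and weak mixing}

An invariant measure $\mu$ is \emph{weakly mixing} if $\mu\times\mu$ is ergodic for $T\times T$. Equivalently, the Koopman operator $f\mapsto f\circ T$ on $L^2(\mu)$ has only constant eigenfunctions. At the other extreme, $\mu$ has \emph{discrete spectrum} if the eigenfunctions span a dense subspace of $L^2(\mu)$.

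The classical ergodic operators carry Gaussian ergodic measures, and for Gaussian measures ergodicity and weak mixing coincide. On complex Hilbert space, the operators with such a measure of full support are characterized by their unimodular eigenvectors; see~\cite{BM}. It is shown in~\cite{GMM} that there are ergodic operators outside this class. This leaves open whether every ergodic operator has some weakly mixing measure of full support, Gaussian or not, and we know of no later work which decides the question. We answer it in the negative by constructing an operator on $H$ which
\begin{itemize}
\item is ergodic,
\item has a dense set of periodic vectors, and
\item has only invariant measures with discrete spectrum.
\end{itemize}
The main consequence one would draw from weak mixing nevertheless holds: any direct sum of two ergodic operators is ergodic. The corresponding statement for frequent hypercyclicity is false~\cite{BGMM}.

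\subsection{Summary and organization of the paper}

In Section~\ref{sect:class} we prove the criterion for ergodicity and compute the complexity of the class of ergodic operators, first on $H$ and then on $\ell_1$. In Section~\ref{sect:example} we use the criterion to separate ergodicity from weak mixing. From ergodic theory we need only the ergodic theorems and the ergodic decomposition, for which we refer to~\cite{Glasner}.

\section{The class of ergodic operators}\label{sect:class}

In what follows, a \emph{ball} is a closed ball $B(y,r)$ with $r>0$.

\subsection{A criterion for ergodicity}

\begin{defn}
Let $\eps>0$. A measure $\mu$ on $X$ is \emph{$\eps$-sparse} if $\mu(\{x:\|x\|>\eps\})\le\eps$.
\end{defn}

An $\eps$-sparse measure is $\eps'$-sparse for every $\eps'\ge\eps$. The aim of this part is the following theorem.

\begin{thm}\label{thm:criterion}
For an operator $T$ on a separable Banach space $X$, the following are equivalent.
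\begin{enumerate}
\item[(a)] $T$ is ergodic.
\item[(b)] For every ball $B$ and every $\eps>0$, some $\eps$-sparse ergodic measure charges $B$.
\end{enumerate}
\end{thm}

We will glue the measures in (b) by adding random vectors with these laws. Sums of small independent random vectors are used in~\cite{Grivaux,GMM} to build ergodic measures from eigenvectors, and a sufficient condition of the same shape as (b), for such special measures, appears in~\cite{GMM}. In general an independent sum is not ergodic. We therefore give up independence and use ergodic joinings, which the next standard lemma provides.

\begin{lem}\label{lem:joining}
For $i=1,2$, let $\mu_i$ be an invariant measure for a continuous self-map $S_i$ of a Polish space. Let $A$ be a Borel set charged by $\mu_1\times\mu_2$. Then $S_1\times S_2$ has an ergodic measure which charges $A$, and whose $i$-th marginal is $\mu_i$ for each $i$ such that $\mu_i$ is ergodic.
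\end{lem}

\begin{proof}
In the ergodic decomposition of $\mu_1\times\mu_2$, the components which charge $A$ form a set of positive measure. The $i$-th marginals of the components are invariant and integrate to $\mu_i$. If $\mu_i$ is ergodic, then almost all of them equal $\mu_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, (a)$\Rightarrow$(b)]
Let $\mu$ be ergodic with full support. For $t>0$, its image under $x\mapsto tx$ is again ergodic with full support. This image is $\eps$-sparse when $t$ is small enough.
\end{proof}

\begin{proof}[Proof of (b)$\Rightarrow$(a)]
Fix balls $B(y_j,r_j)$, $j\ge1$, such that every non-empty open set contains some $B(y_j,3r_j)$. Write $s_j:=x_1+\dots+x_j$, with $s_0:=0$. We construct measures $\lambda_j$ on $X^j$ and numbers $\delta_j>0$ such that, with
$$\eps_j:=2^{-j}\min\bigl(\{1\}\cup\{r_i,\delta_i: i<j\}\bigr),$$
the following hold:
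\begin{itemize}
\item $\lambda_j$ is ergodic for $T\times\dots\times T$ and projects onto $\lambda_{j-1}$;
\item the law of $x_j$ under $\lambda_j$ is $\eps_j$-sparse;
\item $\lambda_j(s_j\in B(y_j,2r_j))=2\delta_j$.
\end{itemize}
We start with the point mass $\lambda_0$ on $X^0$. Given $\lambda_{j-1}$, pick a point $z$ in the support of the law of $s_{j-1}$. By (b), some $\eps_j$-sparse ergodic measure $\nu$ charges $B(y_j-z,r_j)$. Then $\lambda_{j-1}\times\nu$ charges the set
$$\{s_{j-1}\in B(z,r_j)\}\times B(y_j-z,r_j),$$
on which $s_j\in B(y_j,2r_j)$. Lemma~\ref{lem:joining} yields $\lambda_j$, and with it $\delta_j$.

Let $\lambda$ be the measure on the infinite power of $X$ with marginals $\lambda_j$. It is ergodic for the coordinatewise action of $T$. Indeed, the ergodic averages of a bounded function of finitely many coordinates converge in $L^2(\lambda)$ to a constant, and such functions are dense.

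By the Borel--Cantelli lemma, almost surely $\|x_j\|\le\eps_j$ for all large $j$. So $s:=\sum_j x_j$ converges almost surely. The map $s$ intertwines the coordinatewise action with $T$, and hence its law $\mu$ is ergodic for $T$. Finally, $\sum_{i>j}\eps_i\le\min(r_j,\delta_j)$. Thus $\|s-s_j\|\le r_j$ outside a set of measure at most $\delta_j$, and $\mu(B(y_j,3r_j))\ge\delta_j$. Therefore $\mu$ has full support.
\end{proof}

\begin{cor}\label{cor:sums}
A finite direct sum of operators, or the $\ell_2$-sum of a bounded sequence of operators, is ergodic if and only if every summand is. If $T$ is ergodic, then so are $T^p$ for $p\ge1$ and $\omega T$ for $|\omega|=1$.
\end{cor}

\begin{proof}
The coordinate projections map an ergodic measure of full support to measures of the same kind. In all other cases we verify (b).

Let $T_1,T_2$ be ergodic. A ball in the sum of their spaces contains a product of balls $B_1\times B_2$. Take $\eps/2$-sparse ergodic measures charging $B_1$ and $B_2$. Lemma~\ref{lem:joining} joins them to an ergodic measure charging $B_1\times B_2$, and this measure is $\eps$-sparse. Induction gives the claim for finite sums. In an infinite sum, every ball contains a ball of some finite partial sum, so (b) is inherited.

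Now let $\mu$ be an $\eps/p$-sparse ergodic measure of full support for $T$, and let $B$ be a ball. The measure $\mu$ is the average of at most $p$ measures which are ergodic for $T^p$. Each of these is $\eps$-sparse, and one of them charges $B$. For $\omega T$, apply Lemma~\ref{lem:joining} to $\mu$, the Haar measure on the unimodular scalars with the rotation by $\omega$, and the set $\{(x,\theta):\theta x\in B\}$. The image of the resulting measure under $(x,\theta)\mapsto\theta x$ is ergodic for $\omega T$, is $\eps$-sparse, and charges $B$.
\end{proof}

\subsection{The complexity of $\ERG_M(H)$}

We now turn to the descriptive question.

\begin{thm}\label{thm:Borel}
Let $M>1$. The set $\ERG_M(H)$ is $\bPi^0_3$-complete in $(\LL_M(H),\SOT^*)$ and $\bPi^0_4$-complete in $(\LL_M(H),\SOT)$. In particular, it is Borel.
\end{thm}

The plan is to replace the measures in Theorem~\ref{thm:criterion}(b) by finite pieces of orbits. This leads to the notion of a \emph{good} operator. On a reflexive space the good operators are precisely the ergodic ones, and the complexity of goodness can be read off from its definition. The lower bounds come from weighted shifts.

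\begin{defn}
For a ball $B$, a number $\eps>0$ and integers $N,n\ge1$, let $K_n=K_n(T,B,\eps,N)$ be the set of all $x\in B$ such that
$$|\{0\le i<l:\|T^ix\|>\eps\}|\le\eps l\qquad\text{for all integers } l \text{ with } N\le l\le n.$$
We say that $T$ is \emph{good for $(B,\eps)$} if there are $N\ge1$ and a rational $\delta>0$ such that for every $n\ge1$ some $x\in B$ satisfies
\begin{equation}\label{eq:witness}
|\{0\le k<n: T^kx\in K_n\}|\ge\delta n.
\end{equation}
\end{defn}

The sets $K_n$ decrease with $n$, and we write $K:=\bigcap_nK_n$. They are weakly closed, because each set $\{x:\|T^ix\|>\eps\}$ is weakly open.

\begin{lem}\label{lem:erg-good}
An ergodic operator is good for every pair $(B,\eps)$.
\end{lem}

\begin{proof}
Let $\mu$ be an $\eps/2$-sparse ergodic measure charging $B$. By Birkhoff's theorem, almost every $x\in B$ lies in $K$ for some value of $N$. Fix $N$ and a rational $\delta>0$ with $\mu(K)\ge\delta$. The integral of $|\{0\le k<n:T^kx\in K\}|$ is at least $\delta n$, so some orbit visits $K$ at least $\delta n$ times before time $n$. Restarting this orbit at its first visit gives a point of $B$ satisfying~\eqref{eq:witness}.
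\end{proof}

The use of weak compactness to pass from frequent returns to invariant measures is due to Grivaux and Matheron~\cite{GM}; see also~\cite{GL}. We need a version which produces ergodic measures and keeps track of sparsity.

\begin{lem}\label{lem:good-erg}
Let $X$ be reflexive, and let $T$ be good for $(B,\eps)$. Then some $\eps$-sparse ergodic measure charges $B$.
\end{lem}

\begin{proof}
Fix $N$, $\delta$ and points $x_n$ satisfying~\eqref{eq:witness}. Give $B$ the weak topology, in which it is compact and metrizable, and add an isolated point $*$. Let $\Omega$ be the set of all $\omega\in(B\cup\{*\})^\ZZ$ such that $\omega_{k+l}=T^l\omega_k$ whenever $l\ge0$ and $\omega_k,\omega_{k+l}\ne*$. Since $T$ is weakly continuous, $\Omega$ is compact. It is invariant under the shift $\tau$.

Define $\omega^n\in\Omega$ by setting $\omega^n_k:=T^kx_n$ if $0\le k<n$ and $T^kx_n\in K_n$, and $\omega^n_k:=*$ otherwise. Let $m_n$ be the average of the point masses at $\tau^k\omega^n$ for $0\le k<n$. A limit point $m$ of the sequence $(m_n)$ is $\tau$-invariant. The set $\{\omega_0\ne*\}$ is clopen, so it has $m$-measure at least $\delta$. For each $r$, the closed set $\{\omega_0\in K_r\cup\{*\}\}$ has full $m_n$-measure for $n\ge r$, and hence full $m$-measure. It follows that $m(\omega_0\in K)\ge\delta$. Let $m'$ be an ergodic component of $m$ which charges $\{\omega_0\in K\}$.

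For $m'$-almost every $\omega$ there is $k\ge0$ with $\omega_{-k}\ne*$, and we set $\pi(\omega):=T^k\omega_{-k}$. By the definition of $\Omega$, this does not depend on $k$, and $\pi\circ\tau=T\circ\pi$. The map $\pi$ is Borel, since the weak and the norm topology of $X$ have the same Borel sets. So the image $\mu$ of $m'$ under $\pi$ is ergodic for $T$, and it charges $K\subseteq B$. Birkhoff's theorem, applied at a typical point of $K$, shows that $\mu$ is $\eps$-sparse.
\end{proof}

\begin{lem}\label{lem:closed}
For fixed $B,\eps,N,\delta,n$, the set of all $T\in\LL_M(H)$ for which some $x\in B$ satisfies~\eqref{eq:witness} is $\SOT^*$-closed.
\end{lem}

\begin{proof}
Let $T_p\to T$ in $\SOT^*$, and let $x_p\in B$ satisfy~\eqref{eq:witness} for $T_p$. Passing to a subsequence, we may assume that $x_p$ converges weakly to some $x\in B$, and that the set $A$ of times counted in~\eqref{eq:witness} does not depend on $p$. Since $(T_p^*)^i\to(T^*)^i$ strongly, $T_p^ix_p\to T^ix$ weakly for every $i$. Hence $T^kx\in B$ for $k\in A$. Moreover, $\|T^ix\|>\eps$ implies $\|T_p^ix_p\|>\eps$ for all large $p$. Thus $T^kx\in K_n(T,B,\eps,N)$ for every $k\in A$.
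\end{proof}

For a bounded sequence $w=(w_n)_{n\ge1}$ of positive numbers, the \emph{weighted shift} $S_w$ is given by $S_we_0=0$ and $S_we_n=w_ne_{n-1}$. The following is well known; we give the short argument.

\begin{lem}\label{lem:shifts}
Let $S_w$ act on $\ell_1$ or on $\ell_2$, and set $W_n:=w_1\cdots w_n$ and $W_0:=1$. If $w_n=M>1$ for all large $n$, then $S_w$ is ergodic. If $W_n\le1$ for infinitely many $n$, then it is not.
\end{lem}

\begin{proof}
In the first case, take independent standard Gaussian scalars $\gamma_n$. The series $\sum_n\gamma_nW_n^{-1}e_n$ converges almost surely, and its law has full support. The operator $S_w$ acts on it by shifting the sequence $(\gamma_n)$, so the law is ergodic. In the second case, under any invariant measure the coordinate $x(0)$ has the same law as $(S_w^nx)(0)=W_nx(n)$. The latter tends to $0$ along a subsequence, so $x(0)=0$ almost surely.
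\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Borel}, upper bounds]
Fix a countable family of balls such that every ball contains one of them. By Theorem~\ref{thm:criterion} and Lemmas~\ref{lem:erg-good} and~\ref{lem:good-erg}, $T$ is ergodic if and only if it is good for all $(B,\eps)$ with $B$ in this family and $\eps$ rational. By Lemma~\ref{lem:closed}, this gives
$$\ERG_M(H)=\bigcap_{B,\eps}\ \bigcup_{N,\delta}\ \bigcap_n\ \mathcal F_{B,\eps,N,\delta,n}$$
with $\SOT^*$-closed sets $\mathcal F_{B,\eps,N,\delta,n}$. So $\ERG_M(H)$ is $\bPi^0_3$ for $\SOT^*$. The functions $T\mapsto\|T^*x-y\|$ are $\SOT$-lower semicontinuous, so every $\SOT^*$-open set is $F_\sigma$ for $\SOT$. Hence $\ERG_M(H)$ is $\bPi^0_4$ for $\SOT$.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Suppose that sets $A_k$ are continuous preimages of $\ERG_M(H)$, for one of the two topologies. Then so is $\bigcap_kA_k$, by taking $\ell_2$-sums and using Corollary~\ref{cor:sums}. It therefore suffices to obtain a $\bSigma^0_2$-complete set as a preimage for $\SOT^*$, and a $\bSigma^0_3$-complete set for $\SOT$. Both complete sets below are standard~\cite[Section~23.A]{Kechris}.

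For a $0$-$1$ sequence $\alpha=(\alpha_n)_{n\ge1}$, set $w_n:=M^{-n}$ if $\alpha_n=1$, and $w_n:=M$ otherwise. The map $\alpha\mapsto S_w$ is $\SOT^*$-continuous. By Lemma~\ref{lem:shifts}, $S_w$ is ergodic if and only if $\alpha$ has only finitely many ones, which is a $\bSigma^0_2$-complete condition.

Now let $\alpha=(\alpha_{n,k})_{n,k\ge1}$ be a $0$-$1$ matrix. Define $a_n\in\ell_2$ by $a_n:=M^{-n}e_0$ if row $n$ is zero, and by
$$a_n:=M^{-n}e_0+(M^2-M^{-2n})^{1/2}e_k$$
if the first one in row $n$ is in column $k$. On $\bigoplus_{n\ge0}\ell_2^{\otimes n}$ define $T_\alpha$ to be zero on the summand $n=0$, and by
$$T_\alpha(x\otimes y):=\langle y,a_n\rangle x\qquad(x\in\ell_2^{\otimes(n-1)},\ y\in\ell_2).$$
Then $\|T_\alpha\|\le M$. The image of each standard basis tensor depends on finitely many entries of $\alpha$, so $\alpha\mapsto T_\alpha$ is $\SOT$-continuous.

Write $\hat a_n:=a_n/\|a_n\|$. For each $m\ge0$, let $\xi$ run through an orthonormal basis of $\ker T_\alpha\cap\ell_2^{\otimes m}$. The chains
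$$\xi,\quad \xi\otimes\hat a_{m+1},\quad \xi\otimes\hat a_{m+1}\otimes\hat a_{m+2},\quad\dots$$
together form an orthonormal basis of the whole space. Thus $T_\alpha$ is an $\ell_2$-sum of weighted shifts with weights $(\|a_{m+n}\|)_{n\ge1}$, and the value $m=0$ occurs. By Lemma~\ref{lem:shifts} and Corollary~\ref{cor:sums}, $T_\alpha$ is ergodic if and only if all but finitely many rows of $\alpha$ are non-zero. This condition is $\bSigma^0_3$-complete.
\end{proof}

\subsection{The complexity of $\ERG_M(\ell_1)$}

Without weak compactness, the bound in Fact~\ref{fact:analytic} can be attained.

\begin{thm}\label{thm:l1}
For every $M>1$, the set $\ERG_M(\ell_1)$ is complete analytic in $(\LL_M(\ell_1),\SOT)$.
\end{thm}

\begin{proof}
The non-empty trees on $\NN$ which have an infinite branch form a complete analytic set~\cite[Section~27.A]{Kechris}. We assign to each non-empty tree $\TT$ an operator which is ergodic if and only if $\TT$ has a branch.

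Let $I$ be the set of finite words over $\NN\cup\{*\}$. Call $s\in I$ a \emph{fault} if it ends with $*$, or if its longest final segment without $*$ is not in $\TT$. Let $n(s)$ be the length of the longest initial segment of $s$ which is a fault, or $0$ if there is none. Set
$$W_s:=M^{|s|-n(s)^2-n(s)}.$$
For non-empty $s$, let $s^-$ be $s$ without its last letter. The ratio $W_s/W_{s^-}$ equals $M$ if $s$ is not a fault, and is at most $1$ otherwise. Hence
$$Te_\emptyset:=0,\qquad Te_s:=\frac{W_s}{W_{s^-}}\,e_{s^-}$$
defines an operator in $\LL_M(\ell_1(I))$. It depends $\SOT$-continuously on $\TT$.

Suppose that $\TT$ has a branch $\beta$. Let $B$ be a ball, and let $y$ be an interior point of $B$ with finite non-empty support $F$. For $s\in F$, let $Y_s$ be the closed span of the $e_t$ where $t$ is an initial segment of the infinite word $s{*}\beta$. Only finitely many of these $t$ are faults, so $T$ acts on $Y_s$ as a weighted shift whose weights are eventually $M$. By Lemma~\ref{lem:shifts} and Corollary~\ref{cor:sums}, the direct sum of these shifts is ergodic. The summation map $\bigoplus_{s\in F}Y_s\to\ell_1(I)$ is bounded, intertwines this sum with $T$, and has $y$ in its range. It therefore carries a sufficiently sparse ergodic measure of full support to an $\eps$-sparse ergodic measure charging $B$. By Theorem~\ref{thm:criterion}, $T$ is ergodic.

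Suppose now that $\TT$ has no branch, so that every infinite word has infinitely many faults among its initial segments. Let $\mu$ be invariant. By Kolmogorov's extension theorem there is a stationary sequence $(x_n)_{n\ge0}$ of random vectors with law $\mu$ and $Tx_{n+1}=x_n$. Fix $s\in I$; we show that $x_0(s)=0$ almost surely. For words $t$ extending $s$, set
$$m(t):=W_t\,x_{|t|-|s|}(t).$$
Then $m(t)$ is the sum of the values $m(t')$ over the immediate extensions $t'$ of $t$. Let $\varphi_n$ be the sum of $|m(t)|$ over the faults $t$ of length $n$ which extend $s$.

Given $k$, consider the minimal ones among the faults which extend $s$ and have length at least $k$. They are the leaves of a well-founded tree with root $s$, all of whose other nodes retain all their immediate extensions. Induction on this tree gives $|m(s)|\le\sum_{n\ge k}\varphi_n$. So if $x_0(s)\ne0$, then $\sum_n\varphi_n=\infty$, and $\varphi_n\ge n^{-2}$ for infinitely many $n$.

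Take such an $n$, and let $n\le l\le n^2$. Consider the words $t$ of length $l$ which extend one of the faults counted in $\varphi_n$. They satisfy $W_t\le M^{-n}$, and their values $|m(t)|$ add up to at least $\varphi_n$. Hence $\|x_{l-|s|}\|\ge M^n/n^2$. It follows that for every $R$ the set $\{l:\|x_l\|\le R\}$ has lower density $0$. By Birkhoff's theorem, this has probability $0$. Thus $\mu$ is the point mass at $0$, and $T$ is not ergodic.
\end{proof}

\section{An ergodic operator with no weakly mixing measure}\label{sect:example}

\begin{thm}\label{thm:example}
There is an ergodic operator $T$ on $H$, with a dense set of periodic vectors, such that for every invariant measure $\mu$ the eigenfunctions whose eigenvalues are roots of unity span a dense subspace of $L^2(\mu)$. In particular, the only weakly mixing measures for $T$ are point masses.
\end{thm}

The operator consists of finite cycles, each of which feeds into the earlier ones. This architecture is that of Menet's operators~\cite{Menet} and of the C-type operators of~\cite{GMM}. The $j$-th cycle will visit a prescribed vector $u_j$ once and otherwise stay close to $0$, except for a small part of its period. Theorem~\ref{thm:criterion} then gives ergodicity. On the other hand, we choose the period so long that under any invariant measure the $j$-th cycle almost never disturbs the earlier ones. This will exhibit every invariant measure as a limit of periodic systems.

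Let $(e_n)_{n\ge0}$ be an orthonormal basis of $H$. Fix a dense sequence $(u_j)_{j\ge1}$ with $u_j\in\operatorname{span}\{e_n:n<j-1\}$. We will cut the basis into consecutive blocks of lengths $P_1,P_2,\dots$, and write $g_{j,i}$, $0\le i<P_j$, for the vectors of block $j$. The index $i$ is read modulo $P_j$. Let $V_j$ be the span of the first $j$ blocks, $Q_j$ the orthogonal projection onto $V_j$, and $V:=\bigcup_jV_j$. Set $V_0:=\{0\}$ and $P_0:=C_0:=1$. Note that $u_j\in V_{j-1}$.

We define recursively a second basis $(v_{j,i})$ of the vector space $V$. On this basis we set
$$Tv_{j,i}:=v_{j,i+1},\qquad E_kv_{j,i}:=\begin{cases}v_{j,i},& j\le k,\\ 0,& j>k.\end{cases}$$
Thus $E_k$ is a projection of $V$ onto $V_k$ which commutes with $T$. Suppose that the first $j-1$ blocks have been treated. The maps $E_kT^i$ have only finitely many distinct restrictions to $V_{j-1}$. Choose, in this order:
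\begin{itemize}
\item a number $C_j\ge\max(C_{j-1},\|u_j\|)$ which bounds the norms of all these restrictions;
\item an integer $L_j\ge1$ such that
\begin{equation}\label{eq:L}
4jC_j^2\,2^{-L_j}\le\frac{2^{-j}}{jC_jP_{j-1}3^{P_{j-1}}};
\end{equation}
\item a multiple $P_j$ of $P_{j-1}$ such that
\begin{equation}\label{eq:P}
P_j\ge\frac{2^jj^2L_j}{\eps_j^2},\qquad\text{where }\ \eps_j:=\frac{2^{-j}}{L_jC_j^2}.
\end{equation}
\end{itemize}
Then $P_j>2jL_j$. For $0\le i<P_j$, set $v_{j,i}:=\sigma_{j,i}g_{j,i}+z_{j,i}$, where
$$
\sigma_{j,i}:=\begin{cases}2^i/j,& i<L_j,\\ 1/j,& L_j\le i<P_j-L_j,\\ 2^{i-(P_j-L_j)}/j,& i\ge P_j-L_j,\end{cases}
\qquad
z_{j,i}:=\begin{cases}T^iu_j,& i<L_j,\\ 0,& i\ge L_j.\end{cases}
$$
Since $z_{j,i}\in V_{j-1}$, these vectors extend the given basis of $V_{j-1}$ to a basis of $V_j$. Observe that $T^{P_j}$ is the identity on $V_j$.

\begin{lem}\label{lem:bounded}
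The map $T$ extends to an operator on $H$ of norm at most $3$. More precisely, $T=D+\sum_jN_j$, where $Dg_{j,i}=(\sigma_{j,i+1}/\sigma_{j,i})g_{j,i+1}$, and $N_j$ maps block $j$ into $V_{j-1}$ and vanishes on the other blocks. For $l\ge1$,
\begin{equation}\label{eq:theta}
\theta_l:=\sum_{k>l}\|N_k\|\le\frac{2^{-l}}{lC_{l+1}P_l3^{P_l}}.
\end{equation}
\end{lem}

\begin{proof}
We have
$$Tg_{j,i}=\frac{\sigma_{j,i+1}}{\sigma_{j,i}}\,g_{j,i+1}+\frac{z_{j,i+1}-Tz_{j,i}}{\sigma_{j,i}},$$
and we let $N_jg_{j,i}$ be the second term. The ratios in the first term are at most $2$, so $\|D\|\le2$. The second term vanishes unless $i=L_j-1$ or $i=P_j-1$. In these two cases its numerator has norm at most $C_j^2$, and its denominator is $2^{L_j-1}/j$. So $\|N_j\|$ is at most the left-hand side of~\eqref{eq:L}. Summing over $j$ gives $\sum_j\|N_j\|\le1$ and~\eqref{eq:theta}.
\end{proof}

\begin{lem}\label{lem:ergodic}
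The operator $T$ is ergodic.
\end{lem}

\begin{proof}
The uniform measure on the cycle $\{v_{j,i}:0\le i<P_j\}$ is ergodic. All but at most $2L_j$ points of the cycle have norm $1/j$, so this measure is $1/j$-sparse. Since $\|v_{j,0}-u_j\|=1/j$, every ball contains $v_{j,0}$ for infinitely many $j$. Now apply Theorem~\ref{thm:criterion}.
\end{proof}

For $x\in H$ and $l\ge1$, define
$$a_{l,i}(x):=\frac{\langle x,g_{l,i}\rangle}{\sigma_{l,i}},\qquad b_l(x):=\Bigl(\sum_{0\le i<L_l}|a_{l,i}(x)|^2\Bigr)^{1/2}.$$
Let $G$ be the set of all $x$ such that $b_l(x)\le\eps_l$ for all but finitely many $l$. The heart of the argument is that $G$ carries every invariant measure.

\begin{lem}\label{lem:G}
If $\mu$ is an invariant measure for $T$, then $\mu(G)=1$.
\end{lem}

\begin{proof}
The map $a_l:x\mapsto(a_{l,i}(x))_i$ is an operator from $H$ to $\ell_2(\ZZ/P_l\ZZ)$ of norm at most $l$. Let $R$ be the cyclic shift on the latter space. We have $a_lD=Ra_l$, and $a_lN_k=0$ for $k\le l$. Hence $\|a_lT-Ra_l\|\le l\theta_l$. By telescoping and~\eqref{eq:theta},
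$$\|a_lT^s-R^sa_l\|\le l\theta_l3^{P_l}\le\frac1{P_l}\qquad(0\le s<P_l).$$
Let $r\ge1$ be an integer and $\|y\|\le r$. As $s$ runs through a period, each coordinate of $a_l(y)$ is moved by $R^s$ into $[0,L_l)$ exactly $L_l$ times. Therefore
$$\sum_{0\le s<P_l}b_l(T^sy)^2\le2L_l\|a_l(y)\|^2+2P_l\Bigl(\frac r{P_l}\Bigr)^2\le4L_ll^2r^2.$$
By~\eqref{eq:P}, we have $b_l(T^sy)>\eps_l$ for at most $4r^22^{-l}P_l$ values of $s<P_l$.

Set $A_{l,r}:=\{x:\|x\|\le r,\ b_l(x)>\eps_l\}$. Every orbit visits $A_{l,r}$ at most $4r^22^{-l}P_l$ times before time $P_l$, as one sees by taking for $y$ its first point in $A_{l,r}$. Integrating gives $\mu(A_{l,r})\le4r^22^{-l}$. By the Borel--Cantelli lemma, almost every $x$ with $\|x\|\le r$ lies in $G$. Since $r$ was arbitrary, the lemma follows.
\end{proof}

The projections $E_j$ need not be bounded, but they can be evaluated on $G$.

\begin{lem}\label{lem:factors}
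For $x\in G$ and $j\ge1$, the limit $F_jx:=\lim_{m\to\infty}E_jQ_mx$ exists in $V_j$, and $F_jx\to x$ as $j\to\infty$. If also $Tx\in G$, then $F_jTx=TF_jx$.
\end{lem}

\begin{proof}
For $l>j$ we have $E_jv_{l,i}=0$, and so $E_jg_{l,i}=-E_jz_{l,i}/\sigma_{l,i}$. Hence
$$E_j(Q_l-Q_{l-1})x=-\sum_{0\le i<L_l}a_{l,i}(x)\,E_jT^iu_l.$$
The norm of this vector is at most $L_lC_l^2b_l(x)$. Choose $l_0$ such that $b_l(x)\le\eps_l$ for $l\ge l_0$. For these $l$ the bound is at most $2^{-l}$, so the limit exists. Since $E_jQ_jx=Q_jx$, we also get $\|F_jx-Q_jx\|\le2^{-j}$ for $j\ge l_0$. Thus $F_jx\to x$.

The space $V_m$ is $T$-invariant, $E_j$ commutes with $T$ on $V$, and $D$ preserves each block. Therefore
$$E_jQ_mTx-TE_jQ_mx=E_jQ_mT(x-Q_mx)=E_jQ_m\sum_{k>m}N_kx.$$
By~\eqref{eq:theta}, the norm of this vector is at most $C_{m+1}\theta_m\|x\|\le2^{-m}\|x\|$. Letting $m\to\infty$ proves the last claim.
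\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The operator $T$ is ergodic by Lemma~\ref{lem:ergodic}, and the dense subspace $V$ consists of periodic vectors. Let $\mu$ be an invariant measure. By Lemma~\ref{lem:G}, almost every orbit stays in $G$. So by Lemma~\ref{lem:factors}, almost everywhere
$$F_j\circ T^{P_j}=T^{P_j}\circ F_j=F_j.$$
Let $f$ be a bounded continuous function on $H$. Then $f\circ F_j$ is fixed by the $P_j$-th power of the Koopman operator, so it is a finite sum of eigenfunctions whose eigenvalues are $P_j$-th roots of unity. By Lemma~\ref{lem:factors} and dominated convergence, $f\circ F_j\to f$ in $L^2(\mu)$. As such functions $f$ are dense in $L^2(\mu)$, these eigenfunctions span a dense subspace. If $\mu$ is weakly mixing, they are all constant, and $\mu$ is a point mass.
\end{proof}

\end{document}
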